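\documentclass{article}

\usepackage{amsfonts, amsmath, amssymb}
\let\Box\square
\newcommand{\End}{\operatorname{End}}
\newcommand{\Sym}{\operatorname{Sym}}
\newcommand{\Out}{\operatorname{Out}}

\begin{document}

\title{Algebraic entropy and Hirsch length of elementary amenable groups.}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We prove that the entropy of a finitely generated elementary amenable group of exponential growth is bounded below by a fixed negative power of the Hirsch length of a suitable virtually polycyclic quotient. In particular, for groups of Hirsch length $n\ge 2$ the infimum of the positive entropies lies between $(2n)^{-C}\log 2$ and $(\log 3)/(n-1)$, where $C$ is an absolute constant. The lower bound comes from two words of polynomial length that generate a free semigroup.
\end{abstract}


\section{Introduction.}


Let $X$ be a finite generating set of a group $G$. We write $\|g\|_X$, or simply $\|g\|$, for the word length of $g\in G$, and $\gamma _G^X(R)$ for the number of elements of length at most $R$. Put
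$$\omega (G,X)=\lim_{R\to\infty}\gamma _G^X(R)^{1/R},\qquad h(G)=\inf_X\,\log \omega (G,X).$$
The number $h(G)$ is the {\it (algebraic) entropy} of $G$.

Two elements form a {\it free pair} if they freely generate a free semigroup. Following Breuillard \cite{Br}, let $d^+(G)$ be the least $R$ such that, for every $X$, the ball of radius $R$ contains a free pair. Clearly
\begin{equation}
h(G)\ge \frac{\log 2}{d^+(G)},\qquad d^+(G)\le d^+(G/K)\quad \text{for } K\lhd G. \label{basic}
\end{equation}

The {\it elementary amenable} groups are those built from finite and abelian groups by taking subgroups, quotients, extensions and directed unions. Chou \cite{Chou} showed that a finitely generated group in this class is virtually nilpotent or has exponential growth. Osin \cite[Theorem 2.1]{Osin} proved that $h(G)>0$ in the second case, and Breuillard \cite{Br} observed that the proof gives $d^+(G)<\infty$.

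The positive values of $h$ on this class come arbitrarily close to $0$ \cite{GH,Osin,BC}, so a lower bound has to involve some measure of the size of $G$. The usual dimension of an elementary amenable group is its {\it Hirsch length} \cite{Hil}. It vanishes on finite groups, equals the torsion-free rank on abelian groups, is additive in extensions, and passes to the supremum in directed unions.

{\bf Question 1.1.} {\it How small can the entropy of an elementary amenable group of exponential growth be, in terms of the Hirsch length?}

The main case of Osin's theorem is that of a normal subgroup $K$ which is not finitely generated and has a virtually nilpotent quotient $G/K$. The following estimates are known there.

$\bullet$ If $G/K$ is nilpotent of class $d$, then $h(G)\ge (\log 2)/(3\cdot 4^{d+1})$ \cite[Proposition 3.2]{Osin}.

$\bullet$ If $G$ is metabelian, then $d^+(G)\le 3$ \cite{Br}.

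$\bullet$ Passing to a subgroup of index $m$ costs a factor $2m-1$ \cite[Lemma 3.2]{Osin}.

When $G/K$ has Hirsch length $n$, the class may be as large as $n-1$ and the index as large as $2^nn!$. The index can be replaced by the diameter of the finite quotient. Such diameters are estimated in the recent papers \cite{EMST,BTY} on the gap conjecture. This approach meets Babai's conjecture, since the Helfgott--Seress bound \cite{HS} for the diameter of $\Sym (n)$ is only quasi-polynomial.

In this paper we obtain a polynomial bound for all elementary amenable groups, with no use of diameter estimates.


\section{Main results}


Let $G$ be a finitely generated elementary amenable group that is not virtually nilpotent. By \cite[Proposition 3.1]{Osin}, there is a normal subgroup $K$ such that $G/K$ is virtually polycyclic and
\begin{equation}
G/K \text{ has exponential growth, or } K \text{ is not finitely generated.} \label{dich}
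\end{equation}
Denote by $\ell (G)$ the least Hirsch length of such a quotient. This is a positive integer which does not exceed the Hirsch length of $G$. It is finite even when the latter is not. For example, $\ell (\mathbb Z\wr \mathbb Z)=1$.

{\bf Theorem 2.1.} {\it There is an absolute constant $C$ such that every finitely generated elementary amenable group $G$ which is not virtually nilpotent satisfies
$$d^+(G)\le (2\ell (G))^C,\qquad h(G)\ge \frac{\log 2}{(2\ell (G))^{C}}.$$}

The main step is the following theorem, in which $G$ need not be amenable. Its second assertion replaces the exponential dependence on the class in \cite[Proposition 3.2]{Osin} by a quadratic one.

{\bf Theorem 2.2.} {\it Let $G$ be a finitely generated group and $K$ a normal subgroup that is not finitely generated. Suppose that $G/K$ is virtually nilpotent of Hirsch length $\ell$. Then the following hold.

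1) $d^+(G)\le (2\ell )^C$, where $C$ is an absolute constant.

2) If $G/K$ is nilpotent of class $d$, then $d^+(G)\le d^2+2$.

3) If $G/K$ is solvable of derived length $r$, then $d^+(G)\le 3\cdot 4^r\ell $.}

As a consequence we obtain a form of \cite[Theorems 2.1 and 2.2]{Osin} in which the hypothesis of zero entropy is relaxed to a polynomial threshold.

{\bf Corollary 2.1.} {\it Let $G$ be a finitely generated group with $h(G)<(2n)^{-C}\log 2$, where $n\ge 1$. If $G/K$ is elementary amenable of Hirsch length at most $n$, then $G/K$ is virtually nilpotent and $K$ is finitely generated.}

There is also a geometric consequence. Let $h_{top}(M,g)$ be the topological entropy of the geodesic flow on a closed Riemannian manifold $(M,g)$.

{\bf Corollary 2.2.} {\it If $\pi _1(M)$ is elementary amenable and not virtually nilpotent, then
$$h_{top}(M,g)\cdot \operatorname{diam}(M,g)\ge \frac{\log 2}{2\,(2\ell (\pi _1(M)))^{C}}.$$}

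The next theorem shows that a polynomial loss in Theorem 2.1 cannot be avoided. It also shows that the linear dependence on $\ell$ in the third assertion of Theorem 2.2 is optimal.

{\bf Theorem 2.3.} {\it 1) For every $n\ge 2$, there is a finitely generated virtually metabelian group $G$ of Hirsch length $n$ with $0<h(G)\le (\log 3)/(n-1)$.

2) For every prime $p\ge 5$, there are $G$ and $K$ as in Theorem 2.2 such that $G/K$ is metabelian, $\ell =p-1$, and $d^+(G)\ge \ell /2$.}

Let $\eta (n)$ be the infimum of the positive entropies of finitely generated elementary amenable groups of Hirsch length $n\ge 2$. Theorems 2.1 and 2.3 give
$$\frac{\log 2}{(2n)^C}\le \eta (n)\le \frac{\log 3}{n-1}.$$
This answers Question 1.1 up to the value of the exponent. We do not determine that value. Our constant $C$ is large, and its existence relies on the classification of finite simple groups. The second and third assertions of Theorem 2.2 do not use the classification. They suggest the following question, which we leave open.

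{\bf Question 2.1.} {\it Is there an absolute constant $c>0$ such that $h(G)\ge c/\ell (G)$ for every group $G$ as in Theorem 2.1?}


\section{Outline of the proof of main theorems.}


The first alternative in (\ref{dich}) is the easier one. In Section 4 we treat it by the affine ping-pong argument of Breuillard \cite{Br}, keeping track of word lengths.

{\bf Proposition 3.1.} {\it If $P$ is virtually polycyclic of Hirsch length $\ell$ and is not virtually nilpotent, then $d^+(P)\le 16\ell ^2$.}

Theorem 2.1 follows from this proposition and Theorem 2.2. Indeed, choose $K$ as in (\ref{dich}) with $G/K$ of Hirsch length $\ell (G)$. If $G/K$ is not virtually nilpotent, we apply Proposition 3.1 and (\ref{basic}). Otherwise $G/K$ has polynomial growth. Then $K$ is not finitely generated, and Theorem 2.2 applies.

To prove Theorem 2.2, we do not look for short generators of a nilpotent subgroup of finite index in $G/K$. One abelian normal subgroup is enough, and it only has to be generated up to finite index.

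{\bf Proposition 3.2.} {\it Let $G=\langle X\rangle$, and let $K\le H$ be normal subgroups of $G$ such that $H$ is finitely generated, $K$ is not, and $H/K$ is abelian. Let $Z\subseteq H$ be a set whose image spans $(H/K)\otimes \mathbb Q$. Then there are $z,z'\in Z^{\pm 1}$ and $x\in X^{\pm 1}$ such that $z$ and $xz'x^{-1}$ form a free pair.}

A suitable set $Z$ will be obtained by taking commutators, starting from a single short nontrivial element of the Fitting subgroup of $G/K$. The next proposition supplies this element. By a {\it crystallographic group of dimension $n\ge 1$} we mean a group of affine maps of $\mathbb R^n$ whose translations form a lattice and whose linear parts form a finite group.

{\bf Proposition 3.3.} {\it There is an absolute constant $C_0$ with the following property. For every finite generating set, a crystallographic group of dimension $n$ contains a nontrivial translation of word length at most $(2n)^{C_0}$.}

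For this we show that a ball of polynomial radius has more elements than any finite subgroup of $GL_n(\mathbb Z)$. The count is made in Section 6 and uses a spectral gap established in Section 5. Proposition 3.2 and Theorem 2.2 are proved in Section 7.

We shall use Schreier's lemma in the following form: a subgroup of index $m$ is generated by its elements of length at most $2m-1$.


\section{Virtually polycyclic groups.}


We need two known results. The first is due to Robinson \cite{Rob}: if $N$ is nilpotent and $V$ is a finite-dimensional $\mathbb QN$-module without nonzero fixed vectors, then $H^i(N,V)=0$ for all $i$. The second is due to Dimitrov \cite{Dim}: a nonzero algebraic integer of degree at most $n$ which is not a root of unity has a conjugate of modulus at least $2^{1/(4n)}$.

{\it Proof of Proposition 3.1.} By (\ref{basic}) and the maximal condition, we may assume that all proper quotients of $P$ are virtually nilpotent. Let $M$ be a nontrivial free abelian normal subgroup of the least rank $n\le \ell$. The $P$-module $V=M\otimes \mathbb Q$ is irreducible. The image of $P$ in $GL(V)$ is infinite, since otherwise $P$ would be virtually nilpotent.

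By the theorems of Lie--Kolchin and Clifford, there is a normal subgroup $N\ge M$ of finite index in $P$ such that $N/M$ is nilpotent and $N$ is diagonalizable on $V\otimes \mathbb C$. Irreducibility gives $V^N=0$. Hence $H^2(N/M,V)=0$, and therefore $H^2(P/M,V)=0$. Thus $P$ acts on $V$ by affine maps, with the given linear part, in such a way that every element of $M$ acts as the translation by itself.

Choose a weight space $E\subseteq V\otimes \mathbb C$ of $N$ whose weight has infinite order. Its stabilizer $\Delta$ has index at most $n$ in $P$. Given a generating set of $P$, let $S$ be a generating set of $\Delta$ consisting of elements of length at most $2n-1$. The determinant on $E$ takes infinitely many values on $\Delta$. So some $s\in S$ has an eigenvalue $\alpha$ on $E$ that is not a root of unity. The Galois conjugates of $E$ are weight spaces with the same stabilizer. Replacing $E$ by one of them, we may assume that $|\alpha |\ge 2^{1/(4n)}$.

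Factoring out the other weight spaces, we obtain an affine action of $\Delta$ on $E$. It contains nonzero translations, so it has no fixed point. The image of $\Delta$ in $PGL(E)$ is finite. Hence $\Delta$ acts by similarities of some Hermitian metric.

The element $a=s^{-8n}$ is a contraction of ratio at most $1/4$. Some $t\in S$ moves its fixed point $p$. The closed balls of radius $\|p-tp\|/3$ about $p$ and $tp$ are disjoint. Their union is mapped into the first ball by $a$ and into the second by $tat^{-1}$. So these two elements form a free pair. Their lengths are at most $(8n+2)(2n-1)\le 16n^2$. $\Box$


\section{Technical lemmas.}


Throughout this section, groups are finite and complex representations are finite-dimensional and unitary. The space $\End U$ carries the conjugation action and the Hilbert--Schmidt norm.

{\bf Definition 5.1.} A representation $W$ of $F$ is {\it $N$-framed} if there is an orthogonal decomposition $W=\bigoplus _yW_y$ into nonzero subspaces permuted by $F$, such that the algebra $\bigoplus _y\End W_y$ is spanned by an $F$-invariant set of at most $N$ operators. For a representation $U$, let $c(U)$ be the least $N$ such that $U$ embeds in an $N$-framed representation.

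Note that the number of summands $W_y$ is at most $N$. A monomial representation of degree $N$ is $N$-framed. So is any $W$ for which $\End W$ is isomorphic to a permutation representation of degree $N$.

{\bf Lemma 5.1.} {\it 1) We have $c(U\oplus U')\le c(U)+c(U')$ and $c(U\otimes U')\le c(U)c(U')$. Passing to a subrepresentation or to a subgroup does not increase $c$.

2) If $U$ is induced from a representation $U_0$ of a subgroup of index $m$, then $c(U)\le m\,c(U_0)$. If it is tensor induced from $U_0$, then $c(U)\le c(U_0)^m$.

3) For a representation $U$ of $F/Z$, the number $c(U)$ is the same over $F$ and over $F/Z$.}

{\it Proof.} For the first two assertions, take unions, tensor products and translates of the spanning sets. For the third, let $W$ be $N$-framed over $F$ and let $e$ be the projection onto $W^Z$. The subspace $eW_y$ depends only on the $Z$-orbit of $y$, and different orbits give orthogonal subspaces. Moreover, $e(\End W_y)e=\End (eW_y)$. Replacing every operator $a$ of the spanning set by $eae$, we see that $W^Z$ is $N$-framed. This gives one inequality, and the other is obvious. $\Box$

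{\bf Lemma 5.2.} {\it There is an absolute constant $A$ such that $c(U)\le (\dim U)^A$ for every irreducible representation $U$ of a nonabelian finite simple group $T$.}

{\it Proof.} We may assume that $U$ is nontrivial. The regular representation gives $c(U)\le |T|$. By Landazuri and Seitz \cite{LS}, a nontrivial irreducible projective representation of a simple group of Lie type of rank $r$ over $\mathbb F_q$ has degree at least $q^{\kappa r}$, where $\kappa >0$ is an absolute constant. This settles the groups of bounded rank, and any finite list of groups may be ignored. By the classification, two cases remain.

(a) Let $T$ be a quotient of $SL_m(q)$, $SU_m(q)$, $Sp_m(q)$ or $\Omega ^{\pm}_m(q)$, where $m\ge 30$. We use the character levels of Guralnick, Larsen and Tiep. Each of these four groups has one or two distinguished characters $\theta$, which are reducible Weil characters or the permutation character on the natural module. In all cases $|\theta |^2$ is a permutation character of degree at most $q^{2m}$. The {\it level} of $U$ is the least $j$ such that $U$ occurs in a product of $j$ distinguished characters. Put $k=\lceil j/3\rceil$. By \cite[Section 1]{GLT1} and \cite[Theorem 1.5, Lemma 3.4]{GLT2}, the following hold.

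$\bullet$ For $SL$ and $SU$, we have $j\le m$ and $\dim U\ge q^{j(m-j)}/(2q+2)$. If $j\ge m/2$, then also $\dim U\ge \frac 23q^{m^2/4-3}$.

$\bullet$ For $Sp$ with $q$ odd, we have $j\le m+1$ and $\dim U\ge q^{k(m-k-1)/2}$.

$\bullet$ In the other cases, we have $j\le m/2+1$ and $\dim U\ge q^{k(m-2k-2)}$.

Each of these implies $\dim U\ge q^{mj/10}$. By Lemma 5.1, $c(U)\le q^{2mj}\le (\dim U)^{20}$.

(b) Let $T$ be the alternating group of degree $m$. Then $U$ occurs in the restriction of a Specht module $S^\lambda$ of dimension $f^\lambda \le 2\dim U$. Fix $k_0$ such that
\begin{equation}
\frac{4}{k+1}\sum _{j=1}^k\frac 1j\le \frac{\log 2}{15}\qquad \text{for all } k\ge k_0. \label{k0}
\end{equation}
It suffices to show that $c(S^\lambda )\le (k_0^2)!\,(f^\lambda )^2$, and we do so by induction on $m$.

Twisting by the sign, we may assume that the first row of $\lambda$, of length $k$, is at least as long as the first column. If $k<k_0$, then $m<k_0^2$ and the claim is clear. Otherwise remove the first row to obtain a partition $\nu$ of $s=m-k$. By Young's rule and Lemma 5.1, $c(S^\lambda )\le \binom mk c(S^\nu )$. The hook length formula gives
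$$\frac{f^\lambda}{f^\nu}=\frac 1\Pi \binom mk,\qquad \Pi =\prod _{j=1}^k\left( 1+\frac{\nu '_j}{k+1-j}\right),$$
where $\nu '_j$ is the length of the $j$-th column of $\nu$. So it remains to check that $\Pi ^2\le \binom mk$.

If $s\ge 15k$, we use $\nu '_j\le k$ to get $\Pi \le \binom{2k}{k}\le 4^k$, while $\binom mk\ge (m/k)^k\ge 16^k$. If $s<15k$, we use $\nu '_j\le s/j$ and (\ref{k0}) to get
$$2\log \Pi \le \sum _{j=1}^k\frac{2s}{j(k+1-j)}\le \frac{s\log 2}{15}\le \min \{s,k\}\log 2\le \log \binom mk .$$
The lemma is proved. $\Box$

A linear or projective representation is {\it primitive} if the group permutes no nontrivial orthogonal decomposition of the space. In particular, it is irreducible. The next proof is a standard Clifford-theoretic reduction.

{\bf Lemma 5.3.} {\it There is an absolute constant $A'$ such that $c(\End U)\le (\dim U)^{A'}$ for every primitive projective representation $U$.}

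{\it Proof.} We use induction on $d=\dim U$, the case $d=1$ being trivial. Let $P$ be the image of the group in $PGL(U)$, and let $E$ be a minimal normal subgroup of $P$. The unitary lifts of the elements of $E$ span a $P$-invariant $*$-subalgebra $\mathcal A\ne \mathbb C$ of $\End U$. By primitivity its centre is $\mathbb C$. Hence $U=U_1\otimes U_2$, where $\mathcal A=\End U_1$ and the commutant of $\mathcal A$ is $\End U_2$. The projective representations $U_1$ and $U_2$ of $P$ are primitive. If $\dim U_2>1$, we conclude by induction and Lemma 5.1. So let $\mathcal A=\End U$.

Suppose that $E$ is abelian. Each lift is then an eigenvector for the action of $E$ on $\End U$. Two lifts with the same character are proportional, because their ratio is central. Thus $\End U$ is a monomial representation of $P$, and $c(\End U)\le d^2$.

Otherwise $E=T_1\times \dots \times T_m$, where the factors are nonabelian simple groups permuted transitively by $P$. Let $\mathcal A_i$ be the span of the lifts of $T_i$. These algebras commute, since the $T_i$ are perfect, and they generate $\End U$. Hence $\End U=\bigotimes _i\mathcal A_i$, where $\mathcal A_i\cong M_e(\mathbb C)$, $e\ge 2$ and $d=e^m$. This means that $\End U$ is tensor induced from the representation $\mathcal A_1$ of the normalizer of $T_1$.

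The centralizer of $T_1$ acts trivially on $\mathcal A_1$, again because $T_1$ is perfect. So the normalizer acts through a subgroup of $\operatorname{Aut}T_1$ containing $T_1$. Restricting to $T_1$ and inducing back, we obtain $c(\mathcal A_1)\le |\Out T_1|\,e^{2A}$ from Lemmas 5.1 and 5.2. The order of $\Out T_1$ is at most $4$ for alternating and sporadic groups, and is $O(r\log q)$ for groups of Lie type. By \cite{LS}, it is bounded by a fixed power of $e$. Therefore $c(\mathcal A_1)\le e^{A'}$ for a suitable $A'\ge 2$, and $c(\End U)\le e^{mA'}=d^{A'}$. $\Box$

Let $S$ be a symmetric generating set of $F$. A nonzero vector $u$ is {\it $\varepsilon$-invariant} if $\|su-u\|\le \varepsilon \|u\|$ for all $s\in S$.

{\bf Lemma 5.4.} {\it Let $u\in W$ be $\varepsilon$-invariant.

1) If $W$ embeds in a permutation representation of degree at most $N$, then $u$ is within $N^{3/2}\varepsilon \|u\|$ of its average over $F$.

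2) Suppose that $F$ permutes an orthogonal decomposition $W=\bigoplus _yW_y$ with at most $N$ summands. Then a longest component $u_y$ of $u$ is $2N^{3/2}\varepsilon$-invariant with respect to some generating set of the stabilizer of $W_y$.}

{\it Proof.} In the first case, two coordinates of $u$ in the same orbit differ by at most $N\varepsilon \|u\|$. In the second, use Schreier's lemma and $\|u\|\le \sqrt N\|u_y\|$. $\Box$

{\bf Lemma 5.5.} {\it There is an absolute constant $C_1$ with the following property. Let $U$ be a nontrivial irreducible complex constituent of a representation $F\to GL_n(\mathbb Q)$. If $U$ has an $\varepsilon$-invariant vector with respect to some generating set of $F$, then $\varepsilon \ge (2n)^{-C_1}$.}

{\it Proof.} We first show that
\begin{equation}
\varepsilon \ge (2nN)^{-3},\qquad \text{where } N=c(U). \label{gap}
\end{equation}
Suppose not. Embed $U$ in an $N$-framed representation $\bigoplus _yW_y$. Let $u\in U$ be $\varepsilon$-invariant, let $u_y$ be a longest component of $u$, and let $\Delta$ be the stabilizer of $W_y$. By the second assertion of Lemma 5.4, the orthogonal projection $\pi \in \End W_y$ onto $\mathbb Cu_y$ is $4N^{3/2}\varepsilon$-invariant under generators of $\Delta$.

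The $\Delta$-module $\End W_y$ is a quotient of a permutation representation of degree at most $N$, and so embeds in it. Hence the average $\bar \pi$ of $\pi$ over $\Delta$ satisfies $\|\bar \pi -\pi \|\le 4N^3\varepsilon <1/2$. The operator $\bar \pi$ is positive semidefinite, has trace $1$, and has an eigenvalue greater than $1/2$. This eigenvalue is therefore simple, and $\Delta$ acts on its eigenline by a character $\lambda$.

This line lies in the projection of $U$ to $W_y$, so $\lambda$ occurs in $U|_\Delta$. All Galois conjugates of $\lambda$ then occur in $\mathbb C^n|_\Delta$. Thus the order $k$ of $\lambda$ satisfies $\varphi (k)\le n$, whence $k\le 2n^2$. By Frobenius reciprocity, $U$ embeds in the permutation representation on $F/\ker \lambda$, which has degree at most $2n^2N$. The average of $u$ is zero, so Lemma 5.4 gives $(2n^2N)^{3/2}\varepsilon \ge 1$. This is a contradiction, and (\ref{gap}) follows.

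Now write $U$ as the representation induced from a primitive representation $U_0$ of a subgroup $F_0$. If $\dim U_0=1$, then $c(U)\le n$ and (\ref{gap}) suffices.

Let $d=\dim U_0>1$. After conjugating $F_0$, Lemma 5.4 gives a rank one projection $\pi \in \End U_0$ which is $4n^{3/2}\varepsilon$-invariant under generators of $F_0$. The operator $\pi -I/d$ has norm at least $1/2$ and is orthogonal to the invariant vectors. So it has a component of norm at least $1/(2n)$ in some nontrivial irreducible summand $U'$ of $\End U_0$. This component is $8n^{5/2}\varepsilon$-invariant. The representation $U'$ occurs in a rational representation of $F_0$ of degree $n^2$, and $c(U')\le n^{A'}$ by Lemma 5.3. Applying (\ref{gap}) to $U'$, we get $8n^{5/2}\varepsilon \ge (2n^{2+A'})^{-3}$. $\Box$


\section{Short translations in crystallographic groups.}


{\it Proof of Proposition 3.3.} Let $\Gamma$ be a crystallographic group acting on $V=\mathbb R^n$. Write $\bar g$ for the linear part of $g$, and $F$ for the group of linear parts. We may regard $F$ as a subgroup of $GL_n(\mathbb Z)$, so $|F|\le (2n)!$ by Minkowski's bound (see \cite{New}). In this proof a quantity is called {\it polynomial} if it is bounded by an absolute power of $2n$.

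We first reduce the number of generators. Choose them one at a time until their linear parts generate $F$. This takes at most $\log _2|F|\le 2n^2$ steps. Let $\Gamma _0$ be the subgroup obtained, and suppose that its translations span a proper subspace $W$. This subspace is $F$-invariant. Every generator of $\Gamma$ is the product of a translation and an element of $\Gamma _0$, and not all of these translations lie in $W$. So one more generator increases $\dim W$. Passing to a subgroup, we may therefore assume that there are $k\le 3n^2$ generators $x_1,\dots ,x_k$. Put
$$\mu =\frac 12\delta _1+\frac 1{4k}\sum _{i=1}^k\left( \delta _{x_i}+\delta _{x_i^{-1}}\right).$$

We choose the origin so that the orbit map is harmonic, a familiar device (compare \cite{Kl}). For an $F$-invariant Euclidean norm, the nonnegative quadratic function $v\mapsto \sum _s\mu (s)\|sv-v\|^2$ attains its minimum. Its gradient is $4\sum _s\mu (s)(v-sv)$. Take a point of minimum as the origin and put $b(g)=g(0)$. Then
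\begin{equation}
b(gh)=b(g)+\bar g\,b(h),\qquad \sum _s\mu (s)b(s)=0. \label{harm}
\end{equation}

Let $\Sigma =\sum _s\mu (s)\,b(s)\otimes b(s)$, and let $\Sigma _\infty$ be its average over $F$. The vectors $fb(s)$ with $f\in F$ span $V$, so $\Sigma _\infty$ is positive definite. From now on we use the $F$-invariant inner product for which $\Sigma _\infty$ is the identity. Taking traces gives $\sum _s\mu (s)\|b(s)\|^2=n$. Hence $\beta =\max _i\|b(x_i)\|$ satisfies $1\le \beta \le \sqrt{4kn}$.

The operator $\mathcal M=\sum _s\mu (s)\,\bar s\otimes \bar s$ on $V\otimes V$ is positive semidefinite, and
$$\langle (1-\mathcal M)u,u\rangle =\frac 12\sum _s\mu (s)\|su-u\|^2.$$
By Lemma 5.5, its norm on each nontrivial irreducible constituent is at most $1-(2n^2)^{-2C_1}/(8k)$. Since $\|\Sigma \|\le n$, there is a polynomial integer $T\ge 1$ such that $\|\mathcal M^{T-1}\Sigma -\Sigma _\infty \|\le 1/2$. Put $\rho =T\beta$. Then $\|b(g)\|\le \rho$ for every $g$ of length at most $T$.

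We claim that for every unit vector $\xi$ there is $g$ of length at most $T$ such that
\begin{equation}
\langle b(g),\xi \rangle \ge \frac 1{2\rho}. \label{step}
\end{equation}
Let $g_j$ be the product of the first $j$ terms of a sequence of independent $\mu$-distributed elements. By (\ref{harm}), $\langle b(g_j),\xi \rangle$ is a martingale. Its $T$-th increment has variance $\langle \mathcal M^{T-1}\Sigma ,\xi \otimes \xi \rangle \ge 1/2$. Thus $Y=\langle b(g_T),\xi \rangle$ satisfies $\mathbb EY=0$, $\mathbb EY^2\ge 1/2$ and $Y\ge -\rho$. If $\delta$ is the largest value of $Y$, then
$$0\le \mathbb E\,(Y+\rho )(\delta -Y)\le \rho \delta -\frac 12 .$$
This proves the claim.

Now let $p\in V$ and $h\in \Gamma$, and suppose that $D=\|p-b(h)\|$ is at least $R=2\rho ^3$. Take $g$ as in (\ref{step}) for $\xi =\bar h^{-1}(p-b(h))/D$. Then
$$\|p-b(hg)\|^2\le D^2-\frac D\rho +\rho ^2\le \left( D-\frac 1{4\rho}\right) ^2 .$$
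Start with $h=1$ and repeat this step. We find that every point of the ball of radius $5n^2R$ about the origin is within $R$ of some $b(h)$, where $h$ has length at most $L=20n^2\rho RT$.

Comparing volumes, we see that $\Gamma$ has at least $(5n^2)^n>(2n)!\ge |F|$ elements of length at most $L$. Two of them have the same linear part. Their quotient is a nontrivial translation of length at most $2L$, which is polynomial. $\Box$


\section{Estimating exponential growth rates from below}


Let $H$ be a finitely generated group and $\chi :H\to \mathbb R$ a nonzero homomorphism. Denote by $H_{\chi \ge t}$ the subgraph of the Cayley graph of $H$ spanned by the elements $h$ with $\chi (h)\ge t$. We use the following theorem of Bieri, Neumann and Strebel. For this formulation see also \cite{Str}.

{\bf Theorem 7.1.} \cite[Theorem B1]{BNS} {\it Let $[H,H]\le K\le H$. If $H_{\chi \ge 0}$ is connected for every nonzero $\chi$ vanishing on $K$, then $K$ is finitely generated.}

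{\bf Definition 7.1.} For $z,z'\in H$ with $\chi (z),\chi (z')>0$, we write $z\sim _\chi z'$ if, for every $t$ and all sufficiently large $n$, the elements $z^n$ and $z'^n$ are joined by a path in $H_{\chi \ge t}$.

This is an equivalence relation, and it does not depend on the finite generating set of $H$. Consequently, if $\alpha$ is an automorphism of $H$, then $z\sim _\chi z'$ implies $\alpha (z)\sim _{\chi \circ \alpha ^{-1}}\alpha (z')$. The next proof uses the standard method of raising paths from the theory of these invariants.

{\bf Lemma 7.1.} {\it If $\chi (a),\chi (b)>0$ and $a,b$ is not a free pair, then $a\sim _\chi b$.}

{\it Proof.} Two different positive words in $a,b$ represent the same element. Cancel their common prefix. Neither of the remaining words is empty, since $\chi$ is positive on nonempty positive words. So $au=bv$ for some positive, possibly empty, words $u,v$.

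Include $a$ and $b$ in the generating set. Consider a path from $a^n$ to $b^n$ with labels $a^{\pm 1},b^{\pm 1}$ whose vertices lie in the monoid generated by $a$ and $b$. The path through $1$ is an example. Let $m$ be the minimum of $\chi$ on the path, and suppose that $m<n\min \{\chi (a),\chi (b)\}$.

At a vertex where $\chi =m$, the path reads $a^{-1}a$, $b^{-1}b$, $a^{-1}b$ or $b^{-1}a$. Delete the subwords of the first two kinds, and replace the others by $uv^{-1}$ and $vu^{-1}$ respectively. The result is a path of the same type with a larger minimum. The set $\mathbb N\chi (a)+\mathbb N\chi (b)$ has finitely many points in each bounded interval. So after finitely many steps the minimum equals $n\min \{\chi (a),\chi (b)\}$. $\Box$

{\it Proof of Proposition 3.2.} Suppose that there is no such pair. The group $G$ acts on the nonzero homomorphisms $\chi :H\to \mathbb R$ vanishing on $K$ by $(g\chi )(h)=\chi (g^{-1}hg)$. For each such $\chi$, choose $z_\chi \in Z^{\pm 1}$ with $\chi (z_\chi )>0$. We claim that, for all $g\in G$ and all $\chi$,
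\begin{equation}
gz_\chi g^{-1}\sim _{g\chi}z_{g\chi}. \label{equiv}
\end{equation}
For $g\in X^{\pm 1}$ this follows from Lemma 7.1. If it holds for $g$ and $g'$, then
$$gg'z_\chi (gg')^{-1}\sim _{gg'\chi}gz_{g'\chi}g^{-1}\sim _{gg'\chi}z_{gg'\chi}.$$
This proves the claim.

Fix $\chi$, put $z=z_\chi$, and let $h\in H$ satisfy $\chi (h)\ge 0$. Since $h\chi =\chi$, relation (\ref{equiv}) gives $hzh^{-1}\sim _\chi z$. For large $n$, any two consecutive elements in the list
$$h,\quad hz^n,\quad hz^nh^{-1},\quad z^n,\quad 1$$
are therefore joined in $H_{\chi \ge 0}$. So this graph is connected for every $\chi$. By Theorem 7.1, $K$ is finitely generated, a contradiction. $\Box$

{\it Proof of Theorem 2.2.} The group $G/K$ satisfies the maximal condition. Enlarging $K$, we may assume that every normal subgroup of $G$ properly containing $K$ is finitely generated. This does not increase $\ell$, $d$ or $r$. The group $Q=G/K$ is then nontrivial and has no nontrivial finite normal subgroup. So its Fitting subgroup $N$ is torsion-free, nontrivial and of finite index.

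Fix a finite generating set $X$ of $G$ and use its image to measure lengths in $Q$. Let $\mathfrak n$ be the rational Mal'cev Lie algebra of $N$. It has dimension $\ell$, and $Q$ acts on it by automorphisms. For $x\in N$, let $\mathfrak b(x)$ be the linear span of the $Q$-orbit of $\log x$. The span of the vectors $g\log x$ with $\|g\|\le j$ increases strictly with $j$ until it is invariant. So it equals $\mathfrak b(x)$ for $j=\ell$.

Call an element $x\in N\setminus \{1\}$ {\it terminal} if its normal closure $B$ in $Q$ is abelian. In this case the preimage of $B$ in $G$ is finitely generated, and the logarithm identifies $B\otimes \mathbb Q$ with $\mathfrak b(x)$. If the vectors $g\log x$ with $\|g\|\le j$ span $\mathfrak b(x)$, then Proposition 3.2 gives a free pair in $G$ of length at most
\begin{equation}
\|x\|+2j+2. \label{final}
\end{equation}
We can always take $j=\ell$.

If $x\in N\setminus \{1\}$ is not terminal, then $\log x$ does not centralize $\mathfrak b(x)$. Hence there is $g$ with $\|g\|\le \ell$ such that
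\begin{equation}
x'=[x,gxg^{-1}]\ne 1,\qquad \|x'\|\le 4\|x\|+4\|g\|. \label{desc}
\end{equation}
In each of the three cases we repeat this step until we reach a terminal element.

1) Let $N_1/[N,N]$ be the torsion subgroup of $N/[N,N]$. Then $N/N_1\cong \mathbb Z^n$ with $1\le n\le \ell$. We check that $Q/N$ acts faithfully on this lattice. Let $D$ be the centralizer of $N/N_1$ in $Q$. It acts trivially on the factors of the lower central series of $\mathfrak n$. So $N$ lies in a finite term of the upper central series of $D$. By Baer's theorem, some term of the lower central series of $D$ is finite, and hence trivial. Thus $D$ is nilpotent, and $D=N$.

By Zassenhaus's theorem, $Q/N_1$ is therefore a crystallographic group of dimension $n$ with translation subgroup $N/N_1$. Proposition 3.3 gives $x_0\in N\setminus \{1\}$ with $\|x_0\|\le (2\ell )^{C_0}$.

Applying (\ref{desc}) repeatedly, we obtain nontrivial elements $x_i$ with
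$$\|x_i\|+2\ell \le 4^i(\|x_0\|+2\ell ).$$
The element $x_i$ lies in the term of index $2^i$ of the lower central series of $N$. The class of $N$ is at most $\ell$, so we reach a terminal element with $2^i\le \ell$. By (\ref{final}),
$$d^+(G)\le \ell ^2\left( (2\ell )^{C_0}+2\ell \right) +2.$$

2) Here $Q=N$. Let $\mathfrak n=\mathfrak n_1\supseteq \mathfrak n_2\supseteq \dots$ be the lower central series. We construct elements $x\ne 1$ and integers $w$ such that $\log x\in \mathfrak n_w$ and $\|x\|\le w^2$. We begin with a nontrivial generator and $w=1$.

If $g=s_1\cdots s_j$ is a word of length $j$, then in the group ring
\begin{equation}
g=(s_1-1)\cdots (s_j-1)+(\text{a combination of shorter words}). \label{ring}
\end{equation}
The first term on the right maps $\mathfrak n_w$ into $\mathfrak n_{w+j}$.

Suppose that $x$ is not terminal, and choose $g$ in (\ref{desc}) of the least possible length $j$. By (\ref{ring}), the bracket $[\log x,\,g\log x]$ lies in $\mathfrak n_{2w+j}$. By the Campbell--Hausdorff formula, so does $\log x'$. Also $\|x'\|\le 4w^2+4j\le (2w+j)^2$. So we may replace $(x,w)$ by $(x',2w+j)$.

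We arrive at a terminal element with $w\le d$. By (\ref{ring}) again, we may take $j=d-w$ in (\ref{final}). This gives
$$d^+(G)\le w^2+2(d-w)+2\le d^2+2.$$

3) We use the crystallographic group $\Gamma =Q/N_1\le GL_{n+1}(\mathbb R)$ from the first case. We claim that an element $x\in \Gamma$ which commutes with $gxg^{-1}$ whenever $\|g\|\le 4n+2$ is a translation.

The conjugates of $x$ by elements of length at most $2n+1$ commute pairwise. Their linear parts are simultaneously diagonalizable. So these conjugates span a space of matrices of dimension at most $2n+1$. The span of the conjugates by elements of length at most $j$ must therefore stop growing at some $j\le 2n$, and it then contains all conjugates of $x$. Thus the normal closure of $x$ is abelian. In particular, $x$ commutes with $[x,t]$ for every translation $t$, which means that $(\bar x-1)^2=0$. Since $\bar x$ has finite order, $\bar x=1$, as claimed.

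Start with a generator $x_0$ of $Q$ that is nontrivial in $\Gamma$. As long as $x_i\notin N$, the claim gives a commutator $x_{i+1}=[x_i,gx_ig^{-1}]$ that is nontrivial in $\Gamma$, with $\|g\|\le 4n+2\le 6\ell$. Once $x_i\in N$, we continue by (\ref{desc}). The element $x_i$ is nontrivial and lies in the $i$-th derived subgroup of $Q$. So we reach a terminal element with $i\le r-1$. By induction, $\|x_i\|+8\ell \le 4^i(1+8\ell )$. Now (\ref{final}) gives $d^+(G)\le 9\cdot 4^{r-1}\ell \le 3\cdot 4^r\ell$. $\Box$


\section{Applications and examples}


{\it Proof of Corollary 2.1.} We take the same constant $C$ in Theorems 2.1 and 2.2. By (\ref{basic}), $d^+(G/K)\ge d^+(G)>(2n)^C$. So $G/K$ is virtually nilpotent by Theorem 2.1, and then $K$ is finitely generated by Theorem 2.2. $\Box$

{\it Proof of Corollary 2.2.} Let $D$ be the diameter of $M$. The group $\pi _1(M)$ is generated by loops of length at most $2D$. Hence the volume entropy of $M$ is at least $h(\pi _1(M))/(2D)$. By Manning's theorem \cite{Man}, the volume entropy is at most $h_{top}(M,g)$. It remains to apply Theorem 2.1. $\Box$

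Both examples below place the generators of a wreath product in coordinates that are far apart. Bartholdi and Erschler \cite{BE} used this idea to produce non-uniform exponential growth.

{\it Proof of Theorem 2.3.} 1) Let the infinite dihedral group act on $\mathbb Z$ through $r_0:i\mapsto -i$ and $r_1:i\mapsto 1-i$. Put
$$W=\Big( \bigoplus _{\mathbb Z}\mathbb Z/2\Big) \rtimes \langle r_0,r_1\rangle ,$$
and let $a$ generate the summand with index $0$. The group $W$ is generated by the subgroups $P=\langle a,r_0\rangle$ and $P'=\langle r_1\rangle$, of orders $4$ and $2$. It contains $(\mathbb Z/2)\wr \mathbb Z$ with index $2$. So $G=W^n\rtimes \Sym (n)$ is virtually metabelian of Hirsch length $n$ and is not virtually nilpotent. In particular, $h(G)>0$.

Let $X$ consist of the adjacent transpositions, the copy of $P$ in the first coordinate, and the copy of $P'$ in the last coordinate. Consider a word of length at most $R$ with value $(w_1,\dots ,w_n)\pi$. Think of its transpositions as rearranging $n$ tokens in a row. Then $w_i$ is the ordered product of the letters from $P$ read while token $i$ is in position $1$ and the letters from $P'$ read while it is in position $n$.

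Let $k_i$ be the syllable length of this product in $P*P'$. Between two consecutive syllables, token $i$ travels a distance of at least $n-1$. Each transposition moves two tokens by one place. Therefore
$$k_1+\dots +k_n\le k,\qquad \text{where } k=n+\frac{2R}{n-1}.$$
The group $P*P'$ has at most $4\cdot 3^{j/2}$ elements of syllable length $j$. Hence
$$\gamma _G^X(R)\le n!\,4^n(k+1)^n\,3^{k/2}.$$
Letting $R\to \infty$, we obtain $h(G)\le (\log 3)/(n-1)$.

2) Let $L=\langle a\rangle \wr \langle t\rangle =(\mathbb Z/2)\wr \mathbb Z$. In $L\wr (\mathbb Z/p)$, let $\sigma$ generate $\mathbb Z/p$, and let $a_i,t_i$ be the copies of $a,t$ in coordinate $i$. Put
$$u=t_0t_1^{-1},\qquad v=a_{(p+1)/2},\qquad G=\langle \sigma ,u,v\rangle .$$
The image of $G$ in $\mathbb Z\wr (\mathbb Z/p)$ is $I\rtimes \mathbb Z/p$, where $I\le \mathbb Z^p$ consists of the vectors with zero sum. This group is metabelian and virtually abelian of Hirsch length $p-1$. The kernel $K$ is an infinite elementary abelian $2$-group, so it is not finitely generated.

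Consider the words in $\sigma ,u,v$ of length at most $R<(p-1)/2$. Suppose that the exponent sum of $\sigma$ in such a word is not zero. Then the $p$-th power of the word lies in $K$, because $1+\sigma +\dots +\sigma ^{p-1}$ annihilates $I$. So the word has finite order and belongs to no free pair.

The remaining words are products of the elements $\sigma ^ju^{\pm 1}\sigma ^{-j}$ and $\sigma ^jv\sigma ^{-j}$ with $|j|\le R/2$. Elements of the same kind commute. Elements of different kinds occupy disjoint coordinates, so they commute as well. Thus the ball of radius $R$ contains no free pair, and $d^+(G)\ge (p-1)/2$. $\Box$


\end{document}
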